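\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\title{On $2\rightarrow n$ threshold amplitudes: symmetries and classification of nullifying theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
All but finitely many tree-level $2\rightarrow n$ threshold amplitudes are shown to vanish if and only if the wave equation of the initial particles has a local hidden symmetry. Three classes of theories with this property are then determined completely. Polynomial theories of two scalars correspond to plane trees. Only five meromorphic self-interactions occur. Polynomial Yukawa theories form three families, one of which leaves the fermion mass arbitrary.
\end{abstract}

\section{Introduction}

This paper deals with the tree-level production of $n$ bosons at rest by two particles of opposite momenta. In a number of theories only finitely many of these amplitudes differ from zero \cite{V}--\cite{Sm}; we call such theories \emph{nullifying}. Domienik and Kosi\'nski \cite{DK3} identified the $2\rightarrow n$ amplitude with a purely soft one. Using the relation between soft amplitudes and symmetries \cite{LRT}, \cite{DK2}, they explained nullification in some models with integrable reduced dynamics. The standard examples come in series labelled by an integer $N$, and the explanation was given for $N=1$; the fermionic case $N>1$ was posed as a problem in \cite{DKf}. Recently the zeros of unbroken $\phi^4$ theory have also been related to hidden zeros of ordered amplitudes \cite{Ro}.

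As to which theories are nullifying, the most general result we know is due to Argyres, Kleiss and Papadopoulos \cite{AKP}. They assumed that the background generates a P\"oschl--Teller potential and obtained a sufficient condition. Here we obtain conditions which are necessary and sufficient, with no assumption on the shape of the background.

In Sec. II we show that nullification is equivalent to the existence of a hidden symmetry, and we construct the symmetry (Theorem 1). The tools are classical: Gasymov's expansion for potentials with positive frequencies only \cite{Ga} and the Gelfand--Dickey resolvent \cite{GD}.

Sec. III contains the main results. We find all nullifying polynomial theories of two scalar fields (Theorem 2) and all nullifying meromorphic self-interactions (Theorem 3).

In Sec. IV we treat fermions. The symmetry is constructed for every $N$, and all nullifying polynomial Yukawa theories are found (Theorem 4). Sec. V states the limits of these results.

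\section{Amplitudes and symmetries}

Consider the lagrangian
\begin{equation}
L=\frac12\sum_j\partial_\mu\phi_j\partial^\mu\phi_j-V(\phi)+\frac12\partial_\mu\chi\partial^\mu\chi-\frac12\bigl(M^2+U(\phi)\bigr)\chi^2+O(\chi^4). \label{L}
\end{equation}
Here $V$ and $U$ are analytic at the origin, $V=\frac12\sum_jm_j^2\phi_j^2+O(\phi^3)$ with $m_j>0$, and $U(0)=0$. The initial particles are carried by $\chi$ and the final ones by the $\phi_j$.

We use the wave function algorithm of \cite{BZ}, \cite{DK3}. Put $\tau=it$ and $z_j=\beta_je^{m_j\tau}$. A prime will always denote $d/d\tau$. For a multi-index $n$ we have $(z^n)'=\lambda_nz^n$, and we call $\lambda_n=\sum_jn_jm_j$ the weight of $z^n$. The background is the formal power series solving
\[
\phi_j''=\frac{\partial V}{\partial\phi_j},\qquad \phi_j=z_j+O(z^2).
\]
We assume that it exists. This is so if no mass is a sum of two or more masses, repetitions allowed, and in particular for a single field.

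A mode of $\chi$ with momentum $\vec p$ obeys
\begin{equation}
\chi''=(E^2+u)\chi,\qquad E^2=M^2+\vec p^{\,2},\qquad u(z)=U(\phi(z)). \label{chi}
\end{equation}
Writing $\chi=e^{-E\tau}w(E)$, where $w=\sum_nw_nz^n$ and $w_0=1$, we get
\begin{equation}
w''-2Ew'=uw,\qquad\text{i.e.}\qquad \lambda_n(\lambda_n-2E)\,w_n=(uw)_n. \label{w}
\end{equation}
By the LSZ formula the amplitude, stripped of delta functions and normalization factors, equals $-n!\,a_n$, where
\begin{equation}
a_n=(uw)_n\big|_{2E=\lambda_n}=\lambda_n\lim_{2E\to\lambda_n}(\lambda_n-2E)\,w_n. \label{a}
\end{equation}
We keep this definition also for the finitely many $n\neq0$ with $\lambda_n<2M$. Put
\[
A_\lambda=\sum_{\lambda_n=\lambda}a_nz^n,\qquad S=\{\lambda:\ A_\lambda\neq0\}.
\]
The theory is nullifying precisely when $S$ is finite.

Let us first express $w$ through the amplitudes (cf. \cite{Ga}). Iterating (\ref{w}) produces products of denominators with strictly increasing weights. Hence $w_n$, $n\ne0$, is rational in $E$, vanishes at infinity, and has only simple poles, at points $2E=\lambda\le\lambda_n$. The series $\rho=\lim_{2E\to\lambda}(\lambda-2E)w$ obeys $\rho''-\lambda\rho'=u\rho$. It has no terms of weight below $\lambda$, and its part of weight $\lambda$ is $A_\lambda/\lambda$. These properties fix all higher terms recursively, and they are shared by $A_\lambda w(-\lambda/2)/\lambda$. Therefore
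\begin{equation}
w(E)=1+\sum_{\lambda\in S}\frac{A_\lambda\,w(-\lambda/2)}{\lambda(\lambda-2E)}. \label{pf}
\end{equation}
Comparing residues, we find for the even function $G=w(E)w(-E)$
\begin{equation}
G=1+\sum_{\lambda\in S}\frac{2A_\lambda\,w(-\lambda/2)^2}{\lambda^2-4E^2}. \label{G}
\end{equation}

We now turn to symmetries. Direct differentiation shows that a quadratic form in $\chi,\chi'$ is conserved by (\ref{chi}) if and only if it reads
\[
I=R\chi'^2-R'\chi\chi'+\bigl(\tfrac12R''-(E^2+u)R\bigr)\chi^2
\]
with
\begin{equation}
R'''-4(E^2+u)R'-2u'R=0. \label{R}
\end{equation}
It generates the transformation
\begin{equation}
\chi\rightarrow\chi+\varepsilon\,(2R\chi'-R'\chi). \label{sym}
\end{equation}
By a \emph{hidden symmetry} we mean a nonzero solution of (\ref{R}) which is a polynomial in $E^2$ whose coefficients are power series in $z$. Since $E^2=M^2-\nabla^2$, eq. (\ref{sym}) is then a differential operator of finite order acting on the field $\chi$. Its part linear in the fields is $2\varepsilon R_0(E^2)\chi'$, where $R_0=R|_{z=0}$. We call the symmetry \emph{local} if the coefficients of $R$ are polynomials in $u,u',u'',\dots$. By the field equations they are then functions of $\phi_j$ and $\phi_j'$.

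Being a product of two solutions of (\ref{chi}), $G$ obeys (\ref{R}). That equation expresses $\lambda_n(\lambda_n^2-4E^2)R_n$ through coefficients of lower weight, so every solution has the form $R=R_0G$. By (\ref{G}), this is a polynomial in $E^2$ if and only if $R_0$ is a polynomial and
\begin{equation}
R_0(\lambda_n^2/4)\,a_n=0\qquad\text{for all }n\ne0. \label{ward}
\end{equation}
These are the Ward identities. A nonzero $R_0$ satisfying them exists exactly when $S$ is finite.

It remains to check locality. By (\ref{R}), the expression $G'^2-2GG''+4(E^2+u)G^2$ is constant, and its value at $z=0$ is $4E^2$. Thus
\[
G^2=1-E^{-2}\bigl(uG^2+\tfrac14G'^2-\tfrac12GG''\bigr).
\]
This determines recursively all coefficients of the expansion
\[
G=1-\frac{u}{2E^2}+\frac{3u^2-u''}{8E^4}+\dots
\]
as polynomials in $u$ and its derivatives \cite{GD}. If $R_0G$ is a polynomial in $E^2$, it is the polynomial part of $R_0$ times this expansion. We have proved the following.

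\begin{theorem}
The theory (\ref{L}) is nullifying if and only if it has a hidden symmetry. The hidden symmetries are $R=R_0(E^2)G$, where $R_0$ is any nonzero polynomial divisible by $\prod_{\lambda\in S}(E^2-\lambda^2/4)$, and all of them are local. The minimal one has degree $|S|$ in $E^2$, and its linear part vanishes exactly at the thresholds where some amplitude survives.
\end{theorem}

For $S=\{1\}$ we get $R=E^2-\frac14-\frac12u$. Up to a constant factor, this is the coefficient of $\dot\Phi_1^2$ in the H\'enon--Heiles integral used in \cite{DK3}.

The derivation used only the fact that $u$ is a power series without constant term. We shall therefore also speak of nullifying potentials $u$.

\section{Scalar theories}

From now on there is a single field $\phi$, of mass $m=1$. Thus $z=e^\tau$, $\lambda_n=n$, and the background obeys $\phi'^2=2V(\phi)$. Derivatives with respect to $\phi$ are denoted by subscripts. A \emph{rescaling} is the substitution $V(\phi)\to V(a\phi)/a^2$, $U(\phi)\to U(a\phi)$ with complex $a\neq0$. It replaces $u(z)$ by $u(az)$ and does not change $S$. We put
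\[
P(x)=\frac{x}{(1-x)^2}.
\]

\subsection{Poles of a nullifying potential}

Let $S$ be finite and $u\not\equiv0$. With $\eta_n=a_nz^nw(-n/2)/n$, eq. (\ref{pf}) reads $w=1+\sum_{n\in S}\eta_n/(n-2E)$. Setting $2E=-k$ we obtain a linear system of the kind familiar from reflectionless potentials \cite{KM},
\[
\frac{k}{a_kz^k}\,\eta_k-\sum_{n\in S}\frac{\eta_n}{n+k}=1,\qquad k\in S.
\]
At $z=\infty$ its matrix is, up to sign, a Cauchy matrix, which is invertible. So the $\eta_n$ are rational in $z$ and finite at infinity, and the same is true of $w$. Letting $E\to\infty$ in (\ref{w}) gives $u=\sum_n\eta_n'$. Hence
\begin{equation}
u\ \text{is rational in }z,\qquad u(0)=u(\infty)=0. \label{rat}
\end{equation}

Let $\tau_0$ be a pole of $u$ and $s=\tau-\tau_0$. For all but finitely many $E$, the functions $e^{\mp E\tau}w(\pm E)$ are independent meromorphic solutions of (\ref{chi}). So the pole is at most double, and the Frobenius solutions contain no logarithm. The latter condition is polynomial in $E^2$, hence it holds for all $E$.

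We now use a result of Duistermaat and Gr\"unbaum (\cite{DG}, Prop. 3.3): if all solutions are single-valued near such a pole for all $E$, then the coefficient of $s^{-2}$ in $u$ is $\ell(\ell+1)$ with $\ell$ a positive integer, and the coefficients of $s^{-1},s,\dots,s^{2\ell-1}$ vanish. In particular,
\begin{equation}
u=\frac{\ell(\ell+1)}{s^2}+\text{const}+O(s^2). \label{loc}
\end{equation}

Suppose that $u$ is a function of $x=z^r$, with poles at $x=1/\alpha_i$. The function $r^2P(e^{rs})$ is even in $s$ and begins with $s^{-2}$. Therefore (\ref{rat}) and (\ref{loc}) give
\begin{equation}
u=r^2\sum_i\ell_i(\ell_i+1)P(\alpha_ix). \label{sum}
\end{equation}
If there are exactly two poles, the absence of a term linear in $s$ in (\ref{loc}) requires $dP/dx=(1+x)/(1-x)^3$ to vanish at $x=\alpha_2/\alpha_1$. Thus
\begin{equation}
\text{exactly two poles}\quad\Longrightarrow\quad\alpha_2=-\alpha_1. \label{two}
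\end{equation}

\subsection{Polynomial interactions}

Let $V$ and $U\not\equiv0$ be polynomials, and let $d$ be the degree of $V$. We proceed in three steps.

\medskip\noindent{\bf (A) The form of the potential}

We need an observation which will also be used for fermions. Let $Q$ be a nonconstant polynomial such that $q(z)=Q(\phi(z))$ is rational and finite at $z=\infty$. Then $d\ge3$, since $\phi=z$ for $d=2$. The rotations $z\to\omega z$ preserving $q$ form a finite cyclic group. If $r$ is its order, $q$ is a rational function of $x=z^r$, and it has at least one pole.

The background $\phi$ is algebraic in $z$, and $\phi'^2=2V(\phi)$ holds on each of its branches. Near a pole $\tau_0$ of $q$, any branch is a Puiseux series in $s=\tau-\tau_0$ which tends to infinity. It therefore takes every sufficiently large value, and
\[
s^2=\Bigl(\int_\phi^\infty\frac{d\varphi}{\sqrt{2V(\varphi)}}\Bigr)^2 .
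\]
The right-hand side equals $\phi^{2-d}$ times a power series in $1/\phi$. It is single-valued and does not depend on the pole chosen.

So if $\tau_1$ is another pole, then for every large $\phi$ there is a small $s\neq0$ with $q(\tau_0\pm s)=Q(\phi)=q(\tau_1+s)$. These values of $s$ accumulate at zero. Hence, for one choice of sign,
\[
q(\tau_1+s)=q(\tau_0\pm s)\qquad\text{identically in }s.
\]
With the plus sign, the rotation by $e^{\tau_1-\tau_0}$ preserves $q$, and the two poles have the same value of $x$. Poles with different $x$ are therefore related by a reflection. There cannot be three of them, because two reflections compose to a translation. We conclude:
\begin{equation}
\text{in the variable $x$, $q$ has one pole, or two related by a reflection of $\tau$.} \label{poles}
\end{equation}

Now let the theory be nullifying and take $q=u$. If there were two poles, they would have the same $\ell$. By (\ref{sum}) and (\ref{two}), $u$ would then be even in $x$, contrary to the definition of $r$. So there is one pole, and
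\begin{equation}
u=N(N+1)r^2P(cz^r) \label{PT}
\end{equation}
for some positive integers $N,r$ and some $c\ne0$. Thus the P\"oschl--Teller form is forced.

Put $Y=U/\bigl(N(N+1)r^2\bigr)=c\phi^r+\dots$. The function $y=P(cz^r)$ obeys $y'^2=r^2y^2(1+4y)$. Therefore
\begin{equation}
2V\,Y_\phi^2=r^2Y^2(1+4Y). \label{VY}
\end{equation}
Conversely, let (\ref{VY}) hold with $Y=c\phi^r+\dots$. Then $y=Y(\phi(z))=cz^r+\dots$ obeys $y'=ry\sqrt{1+4y}$. This fixes the series recursively, so $y=P(cz^r)$.

\medskip\noindent{\bf (B) Amplitudes and symmetry}

Let $u=\kappa r^2y$, with $y=P(cz^r)$ and $\kappa$ arbitrary. Following Hermite's treatment of the Lam\'e equation \cite{WW}, we expand $G$ in powers of $y$. Since $(y^k)''=r^2\bigl(k^2y^k+2k(2k+1)y^{k+1}\bigr)$, the left-hand side of (\ref{R}) for $R=y^k$ is
\[
\Bigl[k(k^2r^2-4E^2)y^{k-1}+2r^2(2k+1)\bigl(k(k+1)-\kappa\bigr)y^k\Bigr]y'.
\]
It follows that
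\begin{equation}
G=\sum_{k\ge0}y^k\prod_{j=1}^k\frac{2r^2(2j-1)\bigl(j(j-1)-\kappa\bigr)}{j\,(4E^2-j^2r^2)}. \label{Gy}
\end{equation}
Compare the pole at $4E^2=k^2r^2$ in the coefficient of $z^{kr}$ with (\ref{G}). Using $\prod_{j\le k}2(2j-1)/j=(2k)!/k!^2$ and $\prod_{j<k}(k^2-j^2)=(2k-1)!/k$, we find
\begin{equation}
a_{kr}=-\frac{r^2c^k}{(k-1)!^2}\prod_{j=1}^k\bigl(j(j-1)-\kappa\bigr), \label{akr}
\end{equation}
while $a_n=0$ if $r$ does not divide $n$. For $r=1$, $\kappa=12g/\lambda$, $c=\lambda/12$ these are the H\'enon--Heiles amplitudes of \cite{DK3}.

For $\kappa=N(N+1)$ the series (\ref{Gy}) ends at $k=N$, and $S=\{r,2r,\dots,Nr\}$.

\medskip\noindent{\bf (C) Plane trees}

It remains to find the polynomials $Y$ for which $V$, as given by (\ref{VY}), is a polynomial. There are three kinds of points to consider.
\begin{itemize}
\item At a zero $\phi_0$ of $Y$ of multiplicity $k$ we have $V=\frac12(r/k)^2(\phi-\phi_0)^2+\dots$. In particular, $V$ is correctly normalized at the origin.
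\item At a zero of $1+4Y$ of multiplicity $k$, the order of $V$ is $2-k$.
\item At any other critical point of $Y$, $V$ has a pole.
\end{itemize}
So the critical points of $Y$ must be zeros of $Y$ or double zeros of $1+4Y$, and this suffices.

Polynomials with critical values in $\{0,-\frac14\}$ are known as Shabat polynomials. Up to affine changes of the variable, they are in one-to-one correspondence with bicoloured plane trees (\cite{LZ}, Sec. 2.2). The tree is the preimage of the segment $[-\frac14,0]$. Its black and white vertices are the preimages of $0$ and $-\frac14$, and their valencies are the multiplicities.

In our case the white vertices have valency one or two. Erase those of valency two, and regard those of valency one as free ends of \emph{legs}. What remains is an arbitrary plane tree with legs. Its vertices are the double zeros of $V$, and its legs correspond to the simple zeros. Placing the origin at a vertex leaves only the freedom of rescaling. Collecting the three steps, we obtain our first classification.

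\begin{theorem}
Let $V$ and $U\not\equiv0$ be polynomials in one field. The theory (\ref{L}) is nullifying if and only if
\[
U=N(N+1)r^2Y,\qquad V=\frac{r^2Y^2(1+4Y)}{2Y_\phi^2},
\]
where $N$ is a positive integer and $Y=c\phi^r+\dots$ is a polynomial whose critical points are zeros of $Y$ or double zeros of $1+4Y$. Up to rescaling, such $Y$ correspond one-to-one to plane trees with legs and with one marked vertex, of valency $r\geq1$. The nonvanishing amplitudes are
\[
a_{kr}=(-1)^{k+1}r^2c^k\frac{(N+k)!}{(N-k)!\,(k-1)!^2},\qquad k=1,\dots,N.
\]
The minimal symmetry is $R=G\prod_{j=1}^N(E^2-j^2r^2/4)$, with $G$ given by (\ref{Gy}) for $y=Y(\phi)$ and $\kappa=N(N+1)$.
\end{theorem}

A tree with $B$ vertices and $H$ legs gives $d=2B+H$ and $\deg U=d-2$. Walking round the tree from an edge or leg at the marked vertex encodes it bijectively by a Motzkin path of length $d-2$. There are at most $d-2$ starting points, so the number of theories with given $d$ and $N$ grows like $3^d$, up to a power of $d$.

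The table lists all trees with $d\le6$. One vertex is marked in each; the other choices correspond to expanding about another double zero of $V$.
\[
\begin{array}{c|c|c|c|l|l}
d&B&H&r&Y&2V/\phi^2\\ \hline
3&1&1&1&\phi&1+4\phi\\
4&1&2&2&\phi^2&1+4\phi^2\\
4&2&0&1&\phi(1+\phi)&(1+\phi)^2\\
5&1&3&3&\phi^3&1+4\phi^3\\
5&2&1&1&\frac14\phi(3+4\phi)^2&(1+\frac43\phi)^2(1+\phi)\\
6&1&4&4&\phi^4&1+4\phi^4\\
6&2&2&2&-4\phi^2(1-\phi)^2&(1-\phi)^2(1+4\phi-4\phi^2)\\
6&2&2&3&\frac14\phi^3(3\phi-4)&(1-\frac34\phi)^2(1+2\phi+3\phi^2)\\
6&3&0&2&\phi^2(\phi^2-1)&(1-\phi^2)^2
\end{array}
\]
The rows with $B=1$ are the monomial interactions, and the third row is broken $\phi^4$ theory. Eq. (\ref{VY}) has the form of the deformation used to generate kink models in \cite{BLM}.

The eighth row is instructive. Its potential is a nonnegative asymmetric double well, and no symmetry of the lagrangian restricts the number of final particles. Yet only $n=3,6,\dots,3N$ survive. As a check, the field equation gives $\phi=z+\frac14z^2+\frac3{16}z^3+\dots$, and the terms $z^4$ and $z^5$ indeed cancel in $Y(\phi(z))$.

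\subsection{Self-interactions}

Let now the initial particles be carried by $\phi$ itself. The momentum $\vec p\neq0$ still flows along a single chain of lines, so the amplitudes are given by (\ref{a}) with $U=V_{\phi\phi}-1$ \cite{V}, \cite{AKP}. We assume that $V$ is meromorphic in the whole complex plane, that $V\ne\frac12\phi^2$, and that $S$ is finite.

\medskip\noindent{\bf (A) The velocity}

The function $f=\phi'=z+\dots$ obeys $f''=(1+u)f$. Hence $f=z\,w(-1)$, and $f$ is rational in $z$. Since $u(\infty)=0$, it behaves like $z$ or $1/z$ at infinity. The background $\phi=\int f\,dz/z$ can be continued along any path avoiding the poles of $f$, and the identity $f^2=2V(\phi)$ persists.

Let $z_0=e^{\tau_0}$ be a zero of $f$. The identity shows that $V$ is regular at $\phi(\tau_0)$. Thus $\phi$ is a nonconstant solution of $\phi''=V_\phi(\phi)$ with vanishing velocity at $\tau_0$. By the uniqueness theorem, it is even in $\tau-\tau_0$ and $\phi''(\tau_0)\ne0$. So the zero is simple, $u$ is regular there, and
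\begin{equation}
f(z_0^2/z)=-f(z). \label{refl}
\end{equation}
A second zero $z_1$ gives $f(zz_1^2/z_0^2)=f(z)$, and the term linear in $z$ then forces $z_1=-z_0$. Therefore $f$ has at most two zeros other than $0$ and $\infty$.

At a pole of $f$ of order $\ell$ write $f'/f=-\ell/s+\nu+O(s)$. The coefficient of $1/s$ in $u=f''/f-1$ is $-2\ell\nu$, so (\ref{loc}) requires
\begin{equation}
\nu=0. \label{nu}
\end{equation}

\medskip\noindent{\bf (B) No zeros}

The case $f=z$ is the free theory. Hence $f=z/\bigl((1-\alpha z)(1-\beta z)\bigr)$ with $\alpha\beta\neq0$.

If $\alpha=\beta$, we rescale to $\alpha=1$ and find $\phi=z/(1-z)$. This gives $V=\frac12\phi^2(1+\phi)^2$ and $u=6P(z)$.

If $\alpha\neq\beta$, then $\nu=(\alpha+\beta)/(2(\alpha-\beta))$ at $\alpha z=1$. So we may take $\alpha=-\beta=1$. Then $\phi=\operatorname{artanh}z$, $V=\frac1{16}(\cosh4\phi-1)$ and $u=8P(z^2)$.

\medskip\noindent{\bf (C) One or two zeros}

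Rescale so that $z_0=-1$. By (\ref{refl}), $f$ behaves like $1/z$ at infinity. With one zero, $f=z(1+z)/D$, where $D$ is a cubic with $z^3D(1/z)=-D(z)$. With two zeros, $f=z(1-z^2)/D$, where $D$ is a quartic with $z^4D(1/z)=D(z)$. In terms of $\sigma=z+1/z$ both cases read
\[
f=-\frac{\sigma'}{(\sigma-a)(\sigma-b)},\qquad \sigma''=\sigma,\qquad \sigma'^2=\sigma^2-4.
\]
In the first case $b=2$ and $a\neq-2$. In the second $a,b\neq\pm2$.

Suppose that $a\neq b$. At $\sigma=a$ we have $\nu=a/(2\sigma')-\sigma'/(a-b)$, and (\ref{nu}) becomes
\[
a^2+ab=8.
\]
In the second case also $b^2+ab=8$. This gives $b=-a$ and then $0=8$, a contradiction. In the first case we get $a=-4$, so that
\[
\phi=\frac16\ln\frac{\sigma+4}{\sigma-2},\qquad V=\frac1{216}\bigl(2e^{6\phi}+e^{-12\phi}-3\bigr).
\]
This is the Bullough--Dodd potential.

Suppose that $a=b$, so that $\phi=1/(\sigma-a)$. For $a=2$ we find $V=\frac12\phi^2(1+4\phi)$ and $u=12P(z)$. For $a\ne\pm2$, $u$ has exactly two poles, the roots of $z^2-az+1$, and (\ref{two}) gives $a=0$. Then $V=\frac12\phi^2(1-4\phi^2)$ and $u=24P(-z^2)$.

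\medskip\noindent{\bf (D) Sufficiency}

Four of the five potentials lead to (\ref{PT}), so they are nullifying by (\ref{akr}). The fifth is not of P\"oschl--Teller type. Rescale it to $V=\frac16(2e^\phi+e^{-2\phi}-3)$ and put $W=V_{\phi\phi}=1+u$. Inserting the exponentials into $W''=2VW_{\phi\phi}+V_\phi W_\phi$, one finds
\begin{equation}
W''=3W^2-5W+4V+2. \label{BD}
\end{equation}
Now take
\[
R=(E^2-1)\bigl(E^2-\tfrac14-\tfrac12u\bigr)-\tfrac12V
\]
and expand (\ref{R}) in powers of $E^2-1$. The quadratic terms cancel. The linear terms give the derivative of (\ref{BD}). The remaining terms cancel because $V=f^2/2$ and $f''=Wf$. So $R$ is a hidden symmetry, and (\ref{ward}) gives $S\subset\{1,2\}$.

This can be compared with the sum of graphs. Here $u=-z+\frac53z^2-\frac{17}{12}z^3+\dots$, and (\ref{w}) gives
\[
a_1=u_1=-1,\qquad a_2=u_2-u_1^2=\tfrac23,\qquad a_3=u_3-u_1u_2+\tfrac14u_1^3=0.
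\]
We have arrived at the second classification.

\begin{theorem}
Let $V=\frac12\phi^2+O(\phi^3)$ be meromorphic in the complex plane and not free. Only finitely many threshold amplitudes $\phi\phi\rightarrow n\phi$ are nonzero if and only if, up to rescaling, $V$ is one of the following:
\[
\begin{array}{l|l}
V&S\\ \hline
\frac12\phi^2+\phi^3&\{1,2,3\}\\
\frac12\phi^2+\phi^4&\{2,4\}\\
\frac12\phi^2(1+\phi)^2&\{1,2\}\\
\cosh\phi-1&\{2\}\\
\frac16(2e^\phi+e^{-2\phi}-3)&\{1,2\}
\end{array}
\]
In particular, if the amplitudes vanish for all large $n$, they vanish for all $n\ge5$.
\end{theorem}

The sine-Gordon potential is an imaginary rescaling of the fourth entry. The first four entries are those of \cite{AKP}. The fifth escapes the ansatz made there, although it is to be expected from the absence of particle production in the two-dimensional Bullough--Dodd model \cite{Kh}. The new statement is that the list is complete.

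\section{Fermions}

Consider the lagrangian
\begin{equation}
L=\frac12\partial_\nu\phi\,\partial^\nu\phi-V(\phi)+\bar\psi\bigl(i\gamma^\nu\partial_\nu-\mu\bigr)\psi,\qquad \mu=M+\Delta(\phi), \label{LF}
\end{equation}
with $M\ge0$ and $\Delta(0)=0$. For fixed helicity and $p=|\vec p|$, the Dirac equation in the background reduces to
\[
\psi'=-h\psi,\qquad h=\begin{pmatrix}\mu&p\\ p&-\mu\end{pmatrix}.
\]
As in \cite{DK3}, we multiply the upper and lower components of the free solution by series $w_-$ and $w_+$ with constant term 1. They obey
\begin{equation}
\begin{aligned}
\Delta\, w_-&=(E-M)(w_--w_+)-w_-',\\
\Delta\, w_+&=(E+M)(w_--w_+)+w_+'.
\end{aligned} \label{dirac}
\end{equation}
Eliminating one of them shows that $w_\pm$ solve (\ref{w}) with the potentials
\[
u_\pm=\mu^2-M^2\pm\mu'.
\]
Let $a_n^\pm$ be the corresponding scalar amplitudes.

The free spinors of the pair obey $\mathsf v^\dagger\mathsf u=0$, so the upper and lower components contribute equally to $\bar{\mathsf v}\mathsf u$. The LSZ formula therefore gives the amplitude $f\bar f\rightarrow n\phi$ as $-n!\,b_n\,\bar{\mathsf v}\mathsf u$, where
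\[
b_n=\tfrac12\bigl(\Delta(w_++w_-)\bigr)_n\big|_{2E=n}.
\]
Take the coefficient of $z^n$ in (\ref{dirac}). The left-hand sides are regular at $2E=n$. The sum of the two equations gives $2nb_n=a_n^+-a_n^-$, and the residue of the first gives $(\frac n2-M)(a_n^--a_n^+)=na_n^-$. Hence
\begin{equation}
a_n^+=(n+2M)\,b_n,\qquad a_n^-=-(n-2M)\,b_n. \label{ab}
\end{equation}
So the theory is nullifying if and only if $u_+$ is, and then $u_-$ is nullifying too.

We can now write down the symmetry. The bilinear $\psi^\dagger\Gamma\psi$ is conserved if $\Gamma'=[\Gamma,h]$. Take
\begin{equation}
\Gamma=\begin{pmatrix}\frac12pK&\frac12K'-p^2R\\ -p^2R&-\frac12pK\end{pmatrix},\qquad K=R'-2\mu R. \label{Gam}
\end{equation}
Three of the four equations hold identically. The fourth is $K''+2\mu K'=4p^2R'$, which is (\ref{R}) for $u_+$. By Theorem 1, every nullifying theory (\ref{LF}) thus has a local symmetry $\psi\to\psi+i\varepsilon\Gamma\psi$. Its linear part is given by $\Gamma|_{z=0}=-pR_0(E^2)\,h|_{z=0}$, and the Ward identities read $R_0(n^2/4)\,b_n=0$.

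In the Higgs--Yukawa model of \cite{DK3}, \cite{DKf} with $2M=N$ one has $u_+=N(N+1)P(cz)$, so $R$ is known explicitly from (\ref{Gy}). This supplies the symmetry for $N>1$ asked for in \cite{DKf}, to the order in the fermion fields which enters the amplitudes.

Let us pass to the classification. Let $V$ and $\Delta\not\equiv0$ be polynomials, and let the theory be nullifying. By (\ref{rat}), $\mu^2$ and $\mu'$ are rational in $z$ and finite at infinity. So $\mu=(\mu^2)'/(2\mu')$ is rational and finite at infinity as well, and (\ref{poles}) applies to it.

By (\ref{loc}), $\mu^2$ has at most double poles, so near a pole $\mu=\rho/s+\mu_0+O(s)$. Applying (\ref{loc}) to $u_\pm$ shows that $\rho$ is an integer and $\mu_0=0$. A reflection reverses the sign of $\rho$. Therefore, with $x=z^r$ and $N=|\rho|$,
\begin{equation}
\Delta=Nr\,(X_\alpha-X_\beta),\qquad X_\alpha=\frac{\alpha x}{1-\alpha x},\qquad \alpha\ne\beta, \label{Del}
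\end{equation}
where one of $\alpha,\beta$ vanishes if there is only one pole. At either pole the condition $\mu_0=0$ reads
\begin{equation}
2M(\alpha-\beta)=Nr(\alpha+\beta). \label{M}
\end{equation}
Since $M\ge0$, we have $\alpha\neq0$. Using $(\alpha-\beta)X_\alpha X_\beta=\beta X_\alpha-\alpha X_\beta$ and $X_\alpha'=rX_\alpha(1+X_\alpha)=rP(\alpha x)$, we find
\begin{equation}
u_+=r^2\bigl[N(N+1)P(\alpha x)+N(N-1)P(\beta x)\bigr]. \label{up}
\end{equation}
By (\ref{two}), either $N=1$, or $\beta=0$, or $\beta=-\alpha$. By (\ref{M}), the last two cases mean $2M=Nr$ and $M=0$, respectively.

Next, $1/\Delta=(x^{-1}-\alpha-\beta+\alpha\beta x)/\bigl(Nr(\alpha-\beta)\bigr)$. Differentiating and using (\ref{M}), we get $N^2\Delta'^2=\Delta^2(\Delta^2+4M\Delta+N^2r^2)$, that is,
\begin{equation}
2N^2\,V\Delta_\phi^2=\Delta^2\bigl(\Delta^2+4M\Delta+N^2r^2\bigr). \label{VD}
\end{equation}

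Conversely, (\ref{VD}) implies $\Delta=c\phi^r+\dots$ with $c\neq0$ and fixes the series $\Delta(\phi(z))$ recursively. So (\ref{Del}) and (\ref{M}) hold with $Nr(\alpha-\beta)=c$, and (\ref{up}) follows. If $N=1$ or $\beta=0$, then $u_+$ has the form (\ref{PT}) and the theory is nullifying.

For $\beta=-\alpha$ we use a chain of Darboux transformations. Put
\[
u_{k,l}=r^2\bigl[k(k+1)P(\alpha x)+l(l+1)P(-\alpha x)\bigr],
\]
and let $S_{k,l}$ be the corresponding set $S$. The auxiliary mass function
\[
\tilde\mu=\frac r2\Bigl(k\,\frac{1+\alpha x}{1-\alpha x}+l\,\frac{1-\alpha x}{1+\alpha x}\Bigr),\qquad 2\tilde M=(k+l)r,
\]
has $\tilde u_+=u_{k,l}$ and $\tilde u_-=u_{k-1,l-1}$. By (\ref{ab}), $S_{k,l}\subset S_{k-1,l-1}\cup\{(k+l)r\}$. Since $u_{0,-1}=0$ and $u_+=u_{N,N-1}$, only $n=r,3r,\dots,(2N-1)r$ can survive. This completes the third classification.

\begin{theorem}
Let $V$ and $\Delta\not\equiv0$ be polynomials. The theory (\ref{LF}) is nullifying if and only if (\ref{VD}) holds for some positive integers $N,r$ and one of the following conditions is met:
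\begin{enumerate}
\item[(i)] $2M=Nr$; then $b_n\ne0$ exactly for $n=r,2r,\dots,Nr$;
\item[(ii)] $N=1$, with $M$ arbitrary; then $b_n\neq0$ exactly for $n=r$;
\item[(iii)] $M=0$; then $b_n=0$ unless $n\in\{r,3r,\dots,(2N-1)r\}$.
\end{enumerate}
\end{theorem}

The polynomial solutions of (\ref{VD}) are found by the local analysis of Sec. 3.2(C). In case (i), $\Delta$ is any Shabat polynomial with critical values in $\{0,-2M\}$ and a zero of order $r$ at the origin. Otherwise the critical points of $\Delta$ must be zeros of $\Delta$ or double zeros of $\Delta^2+4M\Delta+N^2r^2$.

For the renormalizable coupling $\Delta=g\phi$ we have $r=1$ and
\[
V=\frac12\phi^2\Bigl(1+\frac{4Mg\phi+g^2\phi^2}{N^2}\Bigr).
\]
Case (i) is then the Higgs--Yukawa model of \cite{V}, \cite{DK3}, and case (iii) is a massless fermion coupled to unbroken $\phi^4$ theory.

Case (ii) involves no quantization of the mass ratio. Restoring the scalar mass $m$, all threshold amplitudes $f\bar f\rightarrow n\phi$ with $n\ge2$ vanish for
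\[
V=\tfrac12\phi^2\bigl(m^2+4Mg\phi+g^2\phi^2\bigr),
\]
whatever the values of $m$, $M$ and $g$. The function $\mu(\tau)$ is here a continuation of the kink--antikink profile of the Gross--Neveu model \cite{DHN}.

As a check, take $n=2$ and $m=1$. The graph with the cubic vertex contributes $2Mg^2/N^2$ to $b_2$, and the two fermion exchange graphs contribute $-2Mg^2$. They cancel for $N=1$, for every $M$.

\section{Final remarks}

We have shown that nullification is always accompanied by a local symmetry, whose linear part locates the surviving amplitudes. We have also determined all nullifying theories in three classes.

All statements concern tree graphs. The symmetry is one of the equation for the initial particles, linearized about the threshold background. We do not claim that the full reduced system is integrable; the terms $O(\chi^4)$ in (\ref{L}) can be changed at will without affecting the amplitudes.

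The global assumption in Theorem 3 cannot be dropped. Potentials with branch points yield infinitely many further examples, as is known from the reconstruction of potentials from reflectionless data \cite{AKP}, \cite{TF}. Finally, Theorem 1 allows several kinds of final particles, whereas Theorems 2--4 allow only one. The classification for several kinds remains open.

\end{document}
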